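\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{propC}{Proposition C}
\newtheorem*{thmD}{Theorem D}

\begin{document}
\title{Finite dimensional representations of Noetherian algebras of quadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the finite dimensional simple modules of a finitely generated Noetherian algebra of quadratic growth, over an algebraically closed field of characteristic $0$, have bounded dimension. For these algebras this answers a question of Small, and proves the conjecture of Kirkman and Small that no FCR-algebra has GK dimension $2$. When the field is uncountable it also yields the Dixmier--Moeglin equivalence. We observe that the conjecture is false without the Noetherian hypothesis.
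\end{abstract}

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $0$. An algebra is \emph{affine} if it is finitely generated over $k$, and Noetherian means left and right Noetherian. An affine algebra has \emph{at most quadratic growth} if $\dim V^n=O(n^2)$, where $V$ is a finite dimensional generating subspace containing $1$. It has \emph{bounded matrix images} if the dimensions of its finite dimensional simple modules are bounded.

An \emph{FCR-algebra} \cite{KS} is an algebra whose finite dimensional modules are completely reducible and separate its elements. The model is the enveloping algebra of a semisimple Lie algebra. The smallest of these, $U(\mathfrak{sl}_2)$, has Gelfand--Kirillov (GK) dimension $3$. Musson and Rueda \cite{MuR} found many more Noetherian examples among the rings $\cD(Y)^G$ of differential operators invariant under a torus. Their examples also begin in dimension $3$, and they record the conjecture of Kirkman and Small \cite{KiS} that GK dimension $2$ cannot occur.

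Closely related is a question of Small: does a prime affine algebra of GK dimension $2$ have bounded matrix images? Bell and Smoktunowicz \cite{BS} proved this for monomial algebras of quadratic growth. They also gave a counterexample to the general question, and left the Noetherian case open. Our main result needs no grading, filtration or homological hypothesis.

\begin{thmA}
An affine Noetherian $k$-algebra of at most quadratic growth has bounded matrix images.
\end{thmA}

The example $U(\mathfrak{sl}_2)$ shows that this fails for cubic growth. The first application is to the conjecture of Kirkman and Small.

\begin{thmB}
An affine Noetherian FCR-algebra of at most quadratic growth is finite dimensional.
\end{thmB}

Neither theorem holds without the Noetherian hypothesis. This can be seen from an algebra studied by Bartholdi \cite{Ba}, who determined its growth.

\begin{propC}
The tree enveloping algebra of the Grigorchuk group over $k$ is a prime affine FCR-algebra of quadratic growth.
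\end{propC}

The second application concerns prime ideals. A prime $P$ of $A$ is \emph{rational} if the Goldie quotient ring of $A/P$ has center $k$, and \emph{locally closed} if it is not the intersection of the strictly larger primes. The \emph{Dixmier--Moeglin equivalence} asserts that the primitive, rational and locally closed primes coincide.

\begin{thmD}
Let $A$ be an affine Noetherian $k$-algebra of at most quadratic growth.
\begin{enumerate}
\item If $A$ is prime and not PI, then its nonzero primes have nonzero intersection. In particular $A$ has finitely many primes of height one.
\item If $k$ is uncountable, then $A$ satisfies the Dixmier--Moeglin equivalence.
\end{enumerate}
\end{thmD}

Over an uncountable field, Bell \cite{Be2} had shown that a prime affine Goldie algebra of quadratic growth is primitive or PI. The equivalence was known for various special classes of algebras of low dimension, see for instance \cite{BRS}, and it fails in every integer GK dimension $\geq 4$ \cite{BLLM}.

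Quadratic growth is a stronger condition than GK dimension $2$. The two agree for algebras with a filtration by finite dimensional subspaces whose associated graded algebra is affine and commutative. This covers the factor rings of enveloping algebras, and those of $\cD(Y)^G$ for a representation $Y$ of a reductive group $G$. We know of no affine Noetherian algebra of GK dimension $2$ that grows faster than quadratically. If such algebras exist, our proof does not apply to them.

The proof of Theorem A is by contradiction. Section \ref{notation} sets up the study of modules of linear growth over $A\otimes F$, for extension fields $F$. In Section \ref{semilinear} we show that, if the matrix images are unbounded, then semilinear automorphisms of such modules are locally finite. The reason is that large simple modules define invariant divisors on a parameter space. Sections \ref{large}--\ref{recurrence} construct a semilinear automorphism that is not locally finite. We produce two opposite flags by a form of Pad\'e approximation, and apply Poincar\'e recurrence to the coefficients of the action in a basis adapted to them. The theorems are deduced in Sections \ref{main} and \ref{FCR}.

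\section{Notation}\label{notation}

\subsection{Standing hypotheses}

Suppose that $A$ is a counterexample to Theorem A, and choose finite dimensional simple modules $M_1,M_2,\ldots$ with $\dim M_i\to\infty$. The algebra and these modules are defined over a countable algebraically closed subfield of $k$, and the Noetherian property descends by faithful flatness. Also some minimal prime annihilates infinitely many $M_i$. So we may make the following assumption, which remains in force through Section \ref{recurrence}.

\begin{quote}
(H) The field $k$ is countable, $A$ is prime and Noetherian, $\dim V^n\leq Cn^2$ for $n\geq1$, and the $M_i$ are finite dimensional simple modules with $\dim M_i\to\infty$.
\end{quote}

In particular $A$ is not PI. We write $J_i$ for the annihilator of $M_i$, and ``almost all'' $i$ means all but finitely many. For a field $F\supseteq k$ set $A_F=A\otimes_kF$. In an $A_F$-module, spans and dimensions are taken over $F$.

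By the Faith--Utumi theorem \cite[\S3.2]{MR}, the quotient ring of $A$ can be written as a matrix ring over a division ring $\Lambda$ in such a way that $A\cap\Lambda$ is an order in $\Lambda$. Since $k$ is algebraically closed, $\Lambda\otimes F$ is a domain. It is an Ore domain, being a directed union of Noetherian domains. Hence $A_F$ is a prime Goldie ring. Torsion will always mean torsion with respect to the regular elements of the ring named.

As $A$ is not PI, there are noncommuting elements $y,y'\in A\cap\Lambda$. Enlarging $V$ and $C$, we assume that $y,y'\in V$. Let $R_n\subseteq V^n$ be the span of the words of length at most $n$ in $y,y'$. An affine domain of GK dimension at most $1$ over $k$ is commutative, by \cite{SW} and Tsen's theorem. So Bergman's gap theorem \cite[Lemma 2.4 and Theorem 2.5]{KL} gives
\begin{equation}\label{R}
\dim R_n\geq\binom{n+2}{2}.
\end{equation}
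Every nonzero element of $R_n\otimes F$ is regular in $A_F$.

\subsection{Thin modules}

Let $b\in V^m\otimes F$ be regular, with $m\geq1$, and suppose that $bv=0$. Then
\begin{equation}\label{linear}
\dim V^nv\leq 4Cmn\qquad(n\geq1).
\end{equation}
Indeed $\dim V^jv\leq\dim V^j-\dim V^{j-m}$, where negative powers of $V$ are zero. Summing over $n<j\leq2n$ gives $n\dim V^nv\leq m\dim V^{2n}$. The same bound holds for right modules.

For an $A_F$-module $L$ put
\[
\mu(L)=\sup_W\ \limsup_{n\to\infty}\frac{\dim V^nW}{n},
\]
where $W$ runs over the finite dimensional subspaces of $L$. We call $L$ \emph{thin} if $\mu(L)<\infty$. Finitely generated torsion modules are thin by \eqref{linear}, and thin modules are torsion by \eqref{R}.

A module is \emph{locally finite} if it is a sum of finite dimensional submodules. Let $\cC_F$ be the quotient of the category of $A_F$-modules by the locally finite modules. If $A_Fv$ is infinite dimensional, then $\dim V^nv>n$ for all $n$. Applying this to the factors of a chain of submodules shows that a thin module $L$ has length at most $\mu(L)$ in $\cC_F$; compare \cite{Be1}.

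Suppose that $L$ has no nonzero locally finite submodule. Let $\hat L$ be its module of quotients, the largest submodule of its injective hull with $\hat L/L$ locally finite. Then $\Hom_{\cC_F}(L',L)=\Hom_{A_F}(L',\hat L)$. Moreover $\mu(\hat L)=\mu(L)$. To see this, enlarge a finite dimensional $W\subseteq\hat L$ so that $VW\subseteq W+W'$ with $W'\subseteq L$ finite dimensional, and note that $V^nW\subseteq W+V^nW'$.

\begin{lem}\label{basechange}
The ring $A_F$ is Noetherian. If $I$ is a nonzero ideal of $A_F$, then $A_F/I$ is PI and $I\cap A\neq0$.
\end{lem}

\begin{proof}
If $F$ is finitely generated over $k$, then $A_F$ is Noetherian by the Hilbert basis theorem. In general let $I$ be a left ideal. It is a summand of an essential left ideal, so we may assume that it contains a regular element $b$. Since $A_F/A_Fb$ has finite length in $\cC_F$, there is a finitely generated left ideal $I_0\subseteq I$ with $I/I_0$ locally finite. Write $A_F/I_0=L_0\otimes_{F_0}F$, with $F_0$ finitely generated and $L_0$ a cyclic $A_{F_0}$-module. If $W$ is a finite dimensional submodule of $A_F/I_0$, the smallest subspace $W_0\subseteq L_0$ with $W\subseteq W_0\otimes F$ is a finite dimensional submodule of $L_0$. As $L_0$ has a largest such submodule, $I/I_0$ is finite dimensional. Thus $I$ is finitely generated. Right ideals are treated in the same way.

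A nonzero two-sided ideal $I$ contains a regular element. So $A_F/I$ has at most linear growth by \eqref{linear}, and is PI by \cite{SSW}. Hence $A$ does not embed in it.
\end{proof}

Call a module \emph{pure} if all its nonzero submodules are faithful. By the lemma, an $A_F$-module that is torsion-free over $A$ is pure, and a locally finite $A_F$-module is torsion over $A$.

\begin{lem}\label{hom}
If $L'$ is thin and $L$ is thin and pure, then $\dim\Hom_{A_F}(L',L)\leq\mu(L')\mu(L)^2$. In particular, if $b\in V^m\otimes F$ is regular, then its kernel on $L$ has dimension at most $4Cm\,\mu(L)^2$.
\end{lem}

\begin{proof}
Using a composition series of $L'$ in $\cC_F$, it suffices to show that $\dim\Hom_{\cC_F}(S,L)\leq\mu(L)^2$ for each simple object $S$. We may assume that $S$ is a submodule of $L$. This Hom space has dimension at most $\mu(L)$ over the division ring $\Delta=\End_{A_F}(\hat S)$, so it remains to bound $\dim_F\Delta$.

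Let $0\neq v\in S$. If $\Delta V^nv=\Delta V^{n+1}v$, then a regular element annihilating $V^nv$ annihilates $A_Fv$, contrary to purity. So $V^nv$ contains $n+1$ vectors that are independent over $\Delta$. For every finite dimensional $\Delta_0\subseteq\Delta$ this gives $\dim V^n\Delta_0v\geq(n+1)\dim\Delta_0$. Thus $\dim_F\Delta\leq\mu(\hat S)\leq\mu(L)$. For the last assertion take $L'=A_F/A_Fb$.
\end{proof}

\subsection{Reduction modulo $J_i$}

\begin{lem}\label{almost}
Let $L$ be a finitely generated $A_F$-module. For almost all $i$ we have $\Tor_1^A(A/J_i,L)=0$, and $J_iL=L$ if and only if $L$ is torsion. A regular element of $A_F$ acts invertibly on $M_i\otimes F$ for almost all $i$.
\end{lem}

\begin{proof}
A nonzero ideal of $A_F$ has a PI factor ring, so it is comaximal with $J_iA_F$ for almost all $i$. Let $b\in V^m\otimes F$ be regular, and let $L_b$ be the quotient of $A_F/A_Fb$ by its largest unfaithful submodule. Then $L_b$ is pure, and $L_b/J_iL_b=A_F/(J_iA_F+A_Fb)$ for almost all $i$. Let $W_n$ be the image of $V^n\otimes F$ in $L_b$. We have
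\[
\dim W_n/(W_n\cap bL_b)\leq\dim W_{n+m}-\dim W_n+\dim\ker(b|L_b).
\]
The left side is nondecreasing in $n$. The right side is bounded along a subsequence, by \eqref{linear} and Lemma \ref{hom}. So $L_b/bL_b$ is finite dimensional. By the Chinese remainder theorem, $L_b$ maps onto any finite direct sum of the modules $L_b/J_iL_b$ for distinct ideals $J_i$. With finitely many exceptions, if $b$ is singular on $M_i\otimes F$ then $L_b/J_iL_b$ is nonzero and $b$ is not surjective on it. Hence $b$ is invertible on almost all $M_i\otimes F$.

It follows that a finitely generated torsion module $L$ satisfies $J_iL=L$ for almost all $i$. Write such an $L$ as $(A_F/A_Fb)^n/L'$. For almost all $i$ we have $\Tor_1^A(A/J_i,A_F/A_Fb)=0$ and $J_iL'=L'$, and so $\Tor_1^A(A/J_i,L)=0$. For general $L$, some finite direct sum of copies of $L$ has a free submodule with torsion quotient, and the result follows.
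\end{proof}

\begin{lem}\label{pencil}
Let $z$ be a central indeterminate, and $\cL$ a finitely generated $A_F[z]$-module that is not torsion over $A_F$. Then $J_i\cL\neq\cL$ for almost all $i$.
\end{lem}

\begin{proof}
Let $\cL_0$ be the $A_F$-span of a finite generating set, and put $\cL_n=\sum_{j\leq n}z^j\cL_0$. Multiplication by $z$ gives surjections $\cL_n/\cL_{n-1}\to\cL_{n+1}/\cL_n$. They are eventually bijective, because $A_F$ is Noetherian. So for almost all $i$, the functor $\Tor_1^A(A/J_i,-)$ vanishes on all these quotients at once, and $\cL_0/J_i\cL_0$ embeds in $\cL/J_i\cL$. Since $\cL_0$ is not torsion, Lemma \ref{almost} completes the proof.
\end{proof}

\section{Semilinear automorphisms}\label{semilinear}

The last step of the next proof is the argument with logarithmic forms used by Jouanolou \cite{Jo} and Cantat \cite{Ca} to bound the number of invariant hypersurfaces. A general theorem of this kind for correspondences is due to Bell, Moosa and Topaz \cite{BMT}. We include the argument because our ground field $K$ need not be algebraically closed.

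\begin{prop}\label{locfin}
Let $\sigma$ be a $k$-automorphism of a field $F$, and let $L$ be a finitely generated thin $A_F$-module that is torsion-free over $A$. Let $s$ be a $\sigma$-semilinear bijection of $\hat L$ commuting with $A$. Then every element of $\hat L$ lies in a finite dimensional subspace $W$ with $sW=W$.
\end{prop}

\begin{proof}
Let $K$ be the fixed field of $\sigma$. It suffices to prove that $\hat L$ is torsion over $A_K$. Indeed, a regular element of $A_K$ commutes with $s$, and its kernel on $\hat L$ is finite dimensional by Lemma \ref{hom}.

As $L$ is finitely presented, we can write $L=L_0\otimes_{F_0}F$, where $F_0$ is a finitely generated extension of $K$ and $L_0$ is a finitely generated thin $A_{F_0}$-module. Since $\hat L/L$ is torsion over $A$, we need only show that $L_0$ is torsion over $A_K$. Suppose that it is not.

\medskip
\emph{Step 1. Reduction to one parameter.} Fix a transcendence basis of $F_0$ over $K$. Choose a maximal subset of it such that $L_0$ is not torsion over $A_{K'}$, where $K'$ is the field generated over $K$ by that subset. The subset is proper, because $L_0$ remains thin over any subfield of finite index in $F_0$. We claim that it omits exactly one element.

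Suppose that it omits both $z$ and $z'$. Let $\bar L\neq0$ be the quotient of $L_0$ by its $A_{K'}$-torsion submodule. It is torsion over both $A_{K'(z)}$ and $A_{K'(z')}$. Choose $v\in\bar L$ such that $S=A_{K'(z)}v$ is simple in $\cC_{K'(z)}$. Let $Q'$ be the quotient ring of $A_{K'}$, and embed $\bar L$ in $Q'\otimes_{A_{K'}}\bar L$.

The vector $v$ is annihilated by a regular element of $Q'[z]$ and by one of $Q'[z']$. Hence $Q'[z]v$ and $Q'[z']v$ have finite length over $Q'$, and so does $Y=Q'[z,z']v$. Nonzero elements of $K'[z]$ act injectively, and therefore bijectively, on $Y$. So $Y$ contains $\Sigma=\sum_{j\geq0}(z')^jS$, and $\Sigma$ contains no infinite direct sum of nonzero submodules. Let $S'$ be the sum of a maximal independent family of the modules $(z')^jS$. Then $\Sigma/S'$ is locally finite over $K'(z)$, so $\Sigma$ is a thin pure $A_{K'(z)}$-module. But $z'$ is an endomorphism of $\Sigma$ that is transcendental over $K'(z)$. This contradicts Lemma \ref{hom}, and proves that $F_0$ has transcendence degree $1$ over $K'$.

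\medskip
\emph{Step 2. The divisors.} Choose a smooth affine $K$-variety $X=\Spec B$ with function field $F_0$, such that $B$ contains our transcendence basis. Let $\cL\subseteq L_0$ be the $A\otimes B$-module spanned by a finite set of generators of $L_0$. Then $\cL/J_i\cL$ is a finitely generated $B$-module, which is torsion for almost all $i$ by Lemma \ref{almost}. Let $D_i$ be its divisor, whose coefficients are its lengths at the primes of height one.

Let $0\neq g\in B$. The localization $B'=K'B[g^{-1}]$ of $B$ is an affine $K'$-domain of dimension one, so it is finite over a polynomial ring in one variable over $K'$. Lemma \ref{pencil}, applied to $B'\cL$, shows that $B'\otimes_B\cL/J_i\cL\neq0$ for almost all $i$. For these $i$, the divisor $D_i$ has a component on which $g$ does not vanish. Since $g$ is arbitrary, infinitely many prime divisors occur in the $D_i$.

\medskip
\emph{Step 3. Invariance.} The modules $(L+sL)/L$ and $(L+sL)/sL$ are finite dimensional, so they are annihilated by a nonzero ideal $I$ of $A$. As $I$ is a finitely generated left ideal, there is an affine $K$-subalgebra $B_1\subseteq F$ containing $B$ and $\sigma B$ such that
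\[
\cL_1=B_1\cL,\qquad\cL_2=B_1\,s\cL
\]
satisfy $I\cL_1\subseteq\cL_2$ and $I\cL_2\subseteq\cL_1$. Put $Z=\Spec B_1$, and let $\pi_1,\pi_2:Z\to X$ be given by the inclusion and by $\sigma$. After shrinking $Z$ both maps are smooth. Flatness, together with $L=L_0\otimes_{F_0}F$, then gives $\cL_j\cong\pi_j^*\cL$.

For almost all $i$ we have $I+J_i=A$ and $\Tor_1^A(A/J_i,A/I)=0$. Then $A/J_i\otimes_A-$ and $\Tor_1^A(A/J_i,-)$ vanish on every $A/I$-module, in particular on $(\cL_1+\cL_2)/\cL_j$. Hence $\cL_1/J_i\cL_1\cong\cL_2/J_i\cL_2$ as $B_1$-modules. Discarding finitely many $i$, we obtain
\begin{equation}\label{invariant}
\pi_1^*D_i=\pi_2^*D_i\quad\mbox{for all }i.
\end{equation}

\medskip
\emph{Step 4. Logarithmic forms.} By resolution of singularities, choose smooth projective completions $\bar X$ and $\bar Z$ to which $\pi_1$ and $\pi_2$ extend. Let $f_i$ denote a local equation of the closure of $D_i$ in $\bar X$. Consider the $K$-space of rational $1$-forms on $\bar X$ that locally have the shape
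\[
\alpha=\sum_ic_i\frac{df_i}{f_i}+\mbox{(a regular form)},
\]
for some finitely supported family of constants $c_i\in K$. By Step 2 the possible polar parts form an infinite dimensional space. The obstruction to realizing a polar part lies in the finite dimensional space $H^1(\bar X,\Omega^1)$. So our space of forms is infinite dimensional.

For each such $\alpha$, the form $\pi_1^*\alpha-\pi_2^*\alpha$ has at most simple poles on $\bar Z$, and is regular on $Z$ by \eqref{invariant}. Forms with these two properties lie in a finite dimensional space. Thus $\pi_1^*\alpha=\pi_2^*\alpha$ for an infinite dimensional space of $\alpha$. The images of these forms under the injection $F\otimes_{F_0}\Omega_{F_0/K}\to\Omega_{F/K}$ are fixed by $\sigma$. Fixed vectors of a semilinear map that are independent over $K$ are independent over $F$, as one sees by applying $\sigma$ to a shortest relation. This is impossible, since $F\otimes_{F_0}\Omega_{F_0/K}$ is finite dimensional.
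\end{proof}

\section{A module of large multiplicity}\label{large}

\begin{lem}\label{N}
For every $m\geq1$ there are an algebraically closed field $E\supseteq k$ and a nonzero thin $A_E$-module $N$, torsion-free over $A$, on which every nonzero element of $R_m\otimes E$ acts injectively.
\end{lem}

\begin{proof}
By \eqref{R} we can choose $n$ so that $d=\dim R_n$ satisfies $d-1>4Cn\dim R_m$. Let $E$ be the algebraic closure of $k(t_1,\ldots,t_d)$, and let $a\in R_n\otimes E$ have the indeterminates $t_j$ as coordinates. The Noetherian module $A_E/A_Ea$ has a finite filtration whose factors are finite dimensional or \emph{critical}, that is, infinite dimensional with all proper quotients finite dimensional. At most $4Cn$ factors are critical.

Suppose that no critical factor has the required properties. Then each contains a nonzero vector annihilated either by a regular element of $A$ or by a nonzero element of $R_m\otimes E$. Let $K\subseteq E$ be the algebraic closure of the field generated over $k$ by the coordinates of these elements. Its transcendence degree is less than $d-1$. Every factor of the filtration is torsion over $A_K$, and hence so is $A_E/A_Ea$. Thus $b=a'a$ for some regular $b\in A_K$ and some $a'\in A_E$.

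Choose an affine $K$-subalgebra $B\subseteq E$ with $a,a'\in A\otimes B$. At every $K$-point $x$ of $\Spec B$ we have $b=a'(x)a(x)$. So $x\mapsto[a(x)]$ is a morphism to $\bbP(R_n\otimes K)$. It is not constant, since some ratio of the $t_j$ lies outside $K$. Its image therefore contains all but finitely many points of some projective curve $\Gamma$. Apply Lemma \ref{almost} to $b$ and to the finitely many remaining points of $\Gamma$. We find that for almost all $i$, every point of $\Gamma$ acts invertibly on $M_i\otimes K$. This is absurd, because the determinant on $M_i\otimes K$ is a form of positive degree, and so vanishes somewhere on $\Gamma$.
\end{proof}

\section{Two flags}\label{flags}

The construction below imitates that of biorthogonal polynomials. We filter $N$ by degree, and also by the order of vanishing of a linear functional. The main task is to show that the vectors of highest vanishing order in a given degree improve with positive frequency.

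\begin{prop}\label{twoflags}
There are a field $E'\supseteq k$, an $A_{E'}$-module $N'$ that is torsion-free over $A$, and a constant $c$ with the following property. For infinitely many $n$, there are subspaces $W'_1\subseteq\cdots\subseteq W'_n$ and $U'_1\supseteq\cdots\supseteq U'_n$ of $N'$ such that $\dim W'_n\leq cn$ and
\[
VW'_j\subseteq W'_{j+1},\quad VU'_{j+1}\subseteq U'_j,\quad W'_j\cap U'_j\neq0,\quad W'_j\cap U'_{j+1}=0
\]
whenever the indices lie between $1$ and $n$.
\end{prop}

\begin{proof}
Take $E$ and $N$ from Lemma \ref{N}, with $m\geq256C^2+2$. Let $\xi$ be an indeterminate, and put $E'=E(\xi)$ and $N'=N\otimes_EE'$. Set
\[
e=\liminf_{l\to\infty}\ \frac1l\min_{0\neq w\in N}\dim V^lw .
\]
This is finite because $N$ is thin. For a nonzero finite dimensional $W\subseteq N$, the bilinear map $(R_m\otimes E)\times W\to V^mW$ has no zero divisors. Since $E$ is algebraically closed, Hopf's lemma (the dimension count on the Segre variety) gives
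\[
\dim V^mW\geq\dim W+\dim R_m-1\geq\dim W+m^2/2 .
\]
Hence $e\geq m/2\geq128C^2+1$. Choose $\theta>0$ with $\theta(e+1+4C\mu(N)^2)<1/8$, and put
\[
\epsilon=\frac{\theta^2}{8C(e+1)},\qquad\eta=\frac{\epsilon}{16}.
\]
By the definition of $e$ there is a constant $\gamma\geq0$ such that
\begin{equation}\label{lower}
\dim V^lw\geq(e-\eta)(l+1)-\gamma
\end{equation}
for all $l\geq0$ and all nonzero $w\in N$. By specializing $\xi$, we see that \eqref{lower} also holds for all nonzero $w\in N'$. In addition there are arbitrarily large integers $P$ for which some nonzero $v\in N$ satisfies
\begin{equation}\label{upper}
\dim V^Pv\leq(e+\eta)P.
\end{equation}
Fix such $P$ and $v$.

The module $N$ is torsion-free over $E[y]$, since each $y-\lambda$ lies in $R_m\otimes E$. As $E(y)$ is an injective $E[y]$-module, there is an $E$-linear map $\Phi:N\to E'$ with $\Phi(v)=1$ and $\Phi(yw)=\xi\Phi(w)$ for all $w$. Extend it to an $E'$-linear functional $\phi$ on $N'$, and define subspaces of $N'$ by
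\[
W_p=V^pv\otimes_EE',\qquad U_q=\{w\in N'\mid\phi(V^{q-1}w)=0\}.
\]
Here $U_q=N'$ for $q\leq0$. Then $VW_p\subseteq W_{p+1}$ and $VU_q\subseteq U_{q-1}$. In the right module dual to $N'$, the functional $\phi$ is annihilated by the regular element $y-\xi$. So by \eqref{linear}, the codimension $u(q)$ of $U_q$ satisfies $u(q)\leq4Cq$ for $q\geq0$.

Put $r(q)=\dim(W_P\cap U_q)/(W_P\cap U_{q+1})$, and let $T$ be the least $q\geq0$ with $r(q)=0$. We have $T\geq1$, because $\phi(v)\neq0$. For $p\leq P$ we have $W_p\cap U_T\subseteq U_{T+1}$, and so by induction
\begin{equation}\label{barrier}
V^{P-p}(W_p\cap U_T)\subseteq W_P\cap U_T\subseteq\ker\phi .
\end{equation}

\medskip
\emph{Step 1. We have $T\geq\epsilon P$.} Let $H=\lfloor P/2\rfloor$ and $j=\lfloor\theta P\rfloor$, so that $H+j\leq P$. We claim that no nonzero $b\in R_j\otimes E$ satisfies $\Phi(bV^Hv)=0$. Otherwise, for $0\leq l\leq H$, the map $\Phi$ vanishes on $bV^lv$, while $\Phi(V^{l+j}v)$ contains $1,\xi,\ldots,\xi^l$. Lemma \ref{hom} then gives
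\[
l+1\leq\dim V^{l+j}v-\dim V^lv+4Cj\mu(N)^2 .
\]
Summing over $l$ and using \eqref{upper}, we obtain
\[
P^2/8\leq j\dim V^Pv+4Cj\mu(N)^2P\leq\theta(e+1+4C\mu(N)^2)P^2 ,
\]
contrary to the choice of $\theta$.

Now choose $w_1,\ldots,w_d\in V^Hv$, with $d\leq u(T)\leq4CT$, that span $W_H$ modulo $W_H\cap U_T$. If $b\in R_j\otimes E$ and all $\Phi(bw_i)$ vanish, then $\phi(bW_H)=0$ by \eqref{barrier}. Thus $b\mapsto(\Phi(bw_i))_i$ embeds $R_j\otimes E$ in the $E$-space $\Phi(V^Pv)^d$. By \eqref{R} this yields $\theta^2P^2/2\leq4CT(e+1)P$, as required.

\medskip
\emph{Step 2. Choice of the flags.} Call an integer $q$ with $0\leq q<T$ \emph{good} if $u(q)-u(q-l)\leq8Cl$ for all $l\geq0$. Equivalently, the function $u(q)-8Cq$ attains its running minimum at $q$. This function vanishes at $0$, drops by at most $8C$ at each step, and is at most $-4C(T-1)$ at $T-1$. Hence $0$ is good, and there are at least $T/2$ good integers.

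Let $p^*$ be the least $p\leq P$ with $W_p\cap U_T\neq0$, or $P+1$ if there is none. Note that $p^*\geq1$. For $0\leq p<p^*$, let $f(p)$ be the largest good $q$ with $W_p\cap U_q\neq0$. Let $q_1<\cdots<q_n$ be the values of the nondecreasing function $f$. Say that $f(p)=q_j$ for $p_j\leq p<p_{j+1}$, where $p_1=0$ and $p_{n+1}=p^*$. The spaces $W'_j=W_{p_j}$ and $U'_j=U_{q_j}$ satisfy the four displayed conditions of the proposition, and $\dim W'_n\leq(e+1)P$. It remains to bound $n$ from below by a fixed positive multiple of $P$.

\medskip
\emph{Step 3. The count.} We estimate the terms of
\[
\dim W_P=\sum_{q=0}^{T-1}r(q)+\dim(W_P\cap U_T).
\]
Let $q'_j$ be the next good integer after $q_j$, or $T$ if there is none. Take $0\neq w\in W_{p_j}\cap U_{q_j}$, and put $l=p_{j+1}-p_j-1$. Then $V^lw\subseteq W_{p_{j+1}-1}\cap U_{q_j-l}$. As $q_j$ is good, $V^lw\cap U_{q_j}$ has codimension at most $8Cl$ in $V^lw$. It meets $U_{q'_j}$ trivially, by the definitions of $f$ and $p^*$. So \eqref{lower} gives
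\[
\sum_{q_j\leq q<q'_j}r(q)\geq(e-\eta-8C)(p_{j+1}-p_j)-\gamma .
\]
These $n$ ranges of $q$ are disjoint, and each contains exactly one good integer. Each of the other good integers, of which there are at least $T/2-n$, has $r(q)\geq1$. Finally, \eqref{lower} and \eqref{barrier} give
\[
\dim(W_P\cap U_T)\geq(e-\eta)(P+1-p^*)-\gamma .
\]
Adding these estimates and comparing with \eqref{upper}, we find that
\[
2\eta P\geq T/2-8Cp^*-(n+1)(\gamma+1).
\]
On the other hand $W_{p^*-1}\cap U_T=0$, so \eqref{lower} gives $128C^2p^*-\gamma\leq u(T)\leq4CT$. Hence $8Cp^*\leq T/4+\gamma$. By Step 1,
\[
(n+2)(\gamma+1)\geq T/4-2\eta P\geq\epsilon P/8 .
\]
Since $\epsilon$ and $\gamma$ do not depend on $P$, the proposition follows.
\end{proof}

\section{Recurrence}\label{recurrence}

We now pass to a stationary limit of the flags, in the manner of Furstenberg's correspondence principle \cite{Fu}.

\begin{prop}\label{shift}
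There exist $F$, $\sigma$, $L$ and $s$ satisfying the hypotheses of Proposition \ref{locfin}, and a nonzero finite dimensional subspace $S\subseteq\hat L$, such that
\[
VS\subseteq s^{-1}S+S+sS.
\]
\end{prop}

\begin{proof}
For each $n$ in Proposition \ref{twoflags}, choose a basis of $W'_n\cap U'_1$ compatible with both flags. Give a basis vector the \emph{label} $[a,b]$, where $a$ is largest and $b$ is smallest such that it lies in $U'_a\cap W'_b$. Then $a\leq b$, and $U'_a\cap W'_b$ is spanned by the vectors whose labels are subintervals of $[a,b]$. Fix an order on the vectors with each label.

\medskip
\emph{Step 1. The limit modules.} Let $\mathcal U$ be the compact space of ultrafilters on the set of pairs $(n,j)$, with $n$ as above and $j\in\bbZ$. Let $\tau$ be the homeomorphism induced by $(n,j)\mapsto(n,j+1)$. Let $\nu$ be a weak limit point, as $n\to\infty$, of the uniform measures on $\{n\}\times\{1,\ldots,n\}$. It is a $\tau$-invariant Borel probability measure.

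For $\omega\in\mathcal U$, let $d_\omega(a,b)$ be the limit along $\omega$ of the number of vectors with label $[j+a,j+b]$ in the $n$th basis. The integral $\delta_t=\int d_\omega(a,a+t)\,d\nu$ does not depend on $a$. Truncating the integrands and using $\dim W'_n\leq cn$, we get $\sum_{t\geq0}\delta_t\leq c$. In particular all $d_\omega(a,b)$ are finite almost everywhere.

Let $E_\omega$ and $N_\omega$ be the ultrapowers of $E'$ and $N'$ along $\omega$. Taking limits of basis vectors gives a linearly independent family in $N_\omega$, in which $d_\omega(a,b)$ vectors carry the label $[a,b]$. Let $L_\omega$ be the span of this family, and let $L[a,b]$ be the span of the vectors with labels contained in $[a,b]$. Outside a $\tau$-invariant null set the following hold.
\begin{enumerate}
\item $L[a,a]\neq0$ and $VL[a,b]\subseteq L[a-1,b+1]$. This is because the pairs $(n,j)$ with $j$ within a fixed distance of $1$ or $n$ have limiting density zero.
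\item Each integer is an endpoint of the labels of only finitely many vectors, since $\sum\delta_t<\infty$.
\item $\dim L[-r,r]=O(r)$, by the ergodic theorem applied to $\sum_td_\omega(0,t)$.
\item For infinitely many $r$ there is no label $[a,b]$ with $a<0<b$ and $\max(-a,b)=r+1$. Indeed the probability that such a label occurs is at most $2\sum_{t>r}\delta_t$, which tends to $0$.
\end{enumerate}
By 1 and 3, $L_\omega$ is a thin $A_{E_\omega}$-module. It is torsion-free over $A$, because $N_\omega$ is.

\medskip
\emph{Step 2. Two positions of the same type.} For almost every $\omega$ there are positive integers $r,t$ such that:
\begin{enumerate}
\item[(a)] every label with an endpoint $\pm1$ is contained in $[-r,r]$;
\item[(b)] $L[-r-1,r+1]=L[-r-1,0]+L[-r,r]+L[0,r+1]$;
\item[(c)] $L_\omega/AL[-r-1,r+1]$ is locally finite;
\item[(d)] the module of relations among the basis vectors of $L[-r-1,r+1]$ is generated by the relations with coefficients in $V^t\otimes E_\omega$.
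\end{enumerate}
Indeed (a) holds for large $r$ by 2, and (c) holds for large $r$ because $L_\omega$ has finite length in $\cC_{E_\omega}$. By 4, (b) holds for infinitely many $r$. Given $r$, Lemma \ref{basechange} provides $t$.

Fix a basis of $V$. The \emph{type of radius $\rho$} of $\omega$ consists of two pieces of data. The first is the list of numbers $d_\omega(a,b)$ with $[a,b]\subseteq[-\rho-1,\rho+1]$. The second is the ideal of polynomial relations over $k$ among the matrix entries of the basis elements of $V$, viewed as maps $L[-\rho,\rho]\to L[-\rho-1,\rho+1]$. As $k$ is countable there are countably many types, and each occurs on a Borel set.

For fixed $r$ and $t$, conditions (a)--(d) are Borel. This is clear for (a) and (b). Conditions (c) and (d) are countable Boolean combinations of rank conditions on finite matrices whose entries are polynomials in the matrix entries above. Hence there is a set of positive measure on which (a)--(d) hold with the same $r,t$, and on which the type of radius $r+t+1$ is constant. By Poincar\'e recurrence it contains $\omega$ and $\tau^h\omega$ for some $\omega$ and some $h>r$.

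\medskip
\emph{Step 3. The automorphism.} The ultrapowers along $\omega$ and $\tau^h\omega$ are canonically isomorphic. This identifies $L_{\tau^h\omega}$ with $L_\omega$, with all labels translated by $h$. Extend scalars to an algebraic closure $F$ of $E_\omega$, keeping the same notation. Equality of the types gives an isomorphism between two finitely generated subfields of $F$, which takes the matrix entries around $0$ to those around $h$. Extend it to a $k$-automorphism $\sigma$ of $F$.

Put $L=AL[-r-1,r+1]$ and $L'=AL[h-r-1,h+r+1]$. By (d), $\sigma$ carries a presentation of $L$ to a presentation of $L'$. So there is a $\sigma$-semilinear $A$-isomorphism $s:L\to L'$ with
\[
sL[a,b]=L[a+h,b+h]\quad\mbox{for }[a,b]\subseteq[-r-1,r+1].
\]
By (c), the modules $L$, $L'$ and $L_\omega$ have the same module of quotients $\hat L$. Hence $s$ extends to a semilinear $A$-automorphism of $\hat L$.

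Take $S=L[0,h]+L[-r,r]$. Condition (a), at $0$ and at $h$, gives
\[
VL[0,h]\subseteq L[-1,h+1]\subseteq L[0,h]+L[-r,r]+L[h-r,h+r]\subseteq S+sS.
\]
Since $h>r$, both $L[0,r+1]$ and $sL[-r-1,0]$ lie in $L[0,h]$. So (b) gives $VL[-r,r]\subseteq s^{-1}S+S$.
\end{proof}

\section{Main results}\label{main}

\subsection{Proof of Theorem A}

If the theorem is false, we may assume (H). Take $L$, $s$ and $S$ from Proposition \ref{shift}. Then $\sum_{j\in\bbZ}s^jS$ is a nonzero $A_F$-submodule of $\hat L$. By Proposition \ref{locfin} it is finite dimensional. But $\hat L$ has no nonzero finite dimensional submodule. This contradiction proves the theorem. \qed

\subsection{Proof of Theorem D}

(1) Let $d$ bound the dimensions of the finite dimensional simple $A$-modules. Let $I$ be the ideal generated by the values of the standard polynomial of degree $2d$. It is nonzero because $A$ is not PI, and it annihilates all these modules by the Amitsur--Levitzki theorem.

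A nonzero prime $P$ contains a regular element. The estimate \eqref{linear}, which uses only the growth of $A$, shows that $A/P$ has at most linear growth. So $A/P$ is an affine prime PI algebra \cite{SSW}. Consequently $P$ is an intersection of annihilators of finite dimensional simple modules \cite[\S13.10]{MR}, and $I\subseteq P$. Every prime of height one is therefore among the finitely many primes minimal over $I$.

(2) Over an uncountable field $A$ satisfies the Nullstellensatz. Hence locally closed primes are primitive, and primitive ideals are rational \cite[\S II.7]{BG}. Let $P$ be rational. If $A/P$ is not PI, then $P$ is locally closed by (1). If $A/P$ is PI, then by Posner's theorem its quotient ring is finite dimensional over its center $k$. In that case $P$ is maximal. \qed

\section{FCR-algebras}\label{FCR}

\subsection{Proof of Theorem B}

Let $A$ be an affine FCR-algebra. Then $\mathrm{Ext}^1_A(M,M)=0$ for every finite dimensional module $M$. So every orbit of $GL_d$ on the variety of $d$-dimensional representations of $A$ is open, and there are finitely many such orbits. If $A$ is also Noetherian of at most quadratic growth, Theorem A now shows that $A$ has only finitely many finite dimensional simple modules. By the FCR property their direct sum is faithful. Thus $A$ is finite dimensional. \qed

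\subsection{Proof of Proposition C}

The Grigorchuk group $G$ is a finitely generated infinite torsion group acting on the rooted binary tree. Its tree enveloping algebra $\mathfrak A$ is the image of $kG$ in $\End_k(k\partial)$, where $k\partial$ is the vector space whose basis is the boundary $\partial$ of the tree. Bartholdi \cite[Theorem 1.1]{Ba} proved that $\mathfrak A$ is prime and has quadratic growth, so that its GK dimension is $2$.

By Schur's theorem, $G$ has finite image in every finite dimensional representation. Maschke's theorem then shows that finite dimensional $\mathfrak A$-modules are completely reducible. The permutation modules on the levels of the tree are finite dimensional quotients of $k\partial$. Any finitely many points of $\partial$ have distinct images on some level, so these quotients separate the vectors of $k\partial$. They therefore separate the elements of $\mathfrak A$, and $\mathfrak A$ is an FCR-algebra. \qed

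\medskip
Since $\mathfrak A$ is infinite dimensional, the proof of Theorem B shows that its matrix images are unbounded. So in Theorem A the Noetherian hypothesis cannot be replaced by primeness.

\end{document}
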